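\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\z}{\bar z}
\newcommand{\dbar}{\bar\partial}
\newcommand{\dbars}{\bar\partial^*_t}
\newcommand{\bd}{\mathrm{b}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Lv}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A comparison proof of closed range for $\dbar$ on weak $Z(q)$ domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

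\begin{abstract}
We give a short proof of the theorem of Harrington and Raich that $\dbar$ has closed range in weighted $L^2$ spaces on a possibly unbounded domain in $\C^n$ satisfying weak $Z(q)$. The basic estimate comes from applying the classical Morrey-Kohn-H\"ormander identity to two different forms and subtracting. An example shows that one clause of the original statement, solvability in degree $q+1$ when the weight parameter is negative, is false without an orthogonality condition.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\C^n$ be a domain, possibly unbounded and not necessarily pseudoconvex, and fix a degree $q$. The $L^2$ theory of $\dbar$ on $(0,q)$-forms with the weight $e^{-t|z|^2}$ rests on the basic estimate
\[
\|f\|_t^2\le \|\dbar f\|_t^2+\|\dbars f\|_t^2 .
\]
H\"ormander \cite{Hor65} proved it for pseudoconvex domains. Harrington and Raich proved it under a condition that they call weak $Z(q)$, first on bounded domains \cite{HaRa15} and then on unbounded ones \cite{HaRa}. Their condition extends those of \cite{Ho91}, \cite{Zam08} and \cite{HaRa11}. It bounds the Levi form from below in terms of a hermitian matrix $\Upsilon$ with $0\le\Upsilon\le I$. The purpose of this note is to give a simpler proof of the main theorem of \cite{HaRa}.

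The earlier proofs that we know all modify the Morrey-Kohn-H\"ormander identity by integrating its gradient term by parts. For pseudoconcave boundaries this is done by Shaw \cite{Sha85}, and later in \cite{ChHa} and \cite{ChHaRa}. For weak $Z(q)$ one integrates by parts twice against $\Upsilon$. This creates first order errors, which are split according to $I=\Upsilon+(I-\Upsilon)$, integrated by parts again, and finally absorbed; see \cite[Section 3]{HaRa15} and \cite[Proposition 3.4, Lemma 3.5]{HaRa}.

We leave the classical identity as it is. Its left side is a sum of squares, so its right side $E_t(g)$ is nonnegative for every form $g$ that satisfies the boundary condition, whatever the degree of $g$ and whatever the Levi form. We write down a form $\Theta$ of length one whose interior products have Gram matrix $\Upsilon$. For $f=\sum_J f_J\,d\z_J$, the derivatives of $f$ cancel pointwise in
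\[
E_t(f)-\sum_J E_t(f_J\Theta),
\]
and what remains is the pair of quantities controlled by weak $Z(q)$, together with a bounded multiple of $|f|^2$. Thus there is no new integration by parts and no first order error to absorb. Since $\Upsilon$ has to be tangential only on the boundary itself, we also have no need of the signed distance function.

The ingredients of $\Theta$ are borrowed from other subjects. The isometry built from $\Upsilon^{1/2}$ and $(I-\Upsilon)^{1/2}$ is Halmos's dilation \cite{Hal50}. Doubling the generators of an exterior algebra in order to realize a prescribed matrix $0\le\Upsilon\le I$ is the standard way to represent a quasi-free state of fermions \cite{ArWy64,PoSt70}. The Lipschitz continuity of the square roots is due to Freidlin \cite{Fre68} and to Phillips and Sarason \cite{PhSa68}, and we include its short proof. We have not seen these ideas applied to the basic estimate before.

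Section \ref{sec:weak} contains the definitions and the statement of the theorem. We prove the basic estimate in Section \ref{sec:basic} and deduce the theorem in Section \ref{sec:closed}. One clause of the statement in \cite{HaRa} is false as printed (Remark \ref{rem:vii}), and Section \ref{sec:example} gives the counterexample.

\section{Weak $Z(q)$ domains}\label{sec:weak}

\subsection{Notation}
Let $\Omega=\{\rho<0\}\subset\C^n$. Subscripts on $\rho$ denote derivatives, so that $\rho_j=\p\rho/\p z_j$ and $\rho_{j\bar k}=\p^2\rho/\p z_j\p\z_k$.

\begin{defn}\label{defn:uniform}
The defining function $\rho$ is \emph{uniformly $C^m$} if, on some open set $U\supset\bd\Omega$ with $\dist(\bd\Omega,\bd U)>0$, it has finite $C^m$ norm and $|\nabla\rho|$ has a positive lower bound.
\end{defn}

Suppose that this holds with $m\ge2$. For $a\in\bd\Omega$, the derivative of $\rho$ in the direction of the unit normal at $a$ is bounded below on a ball about $a$, with radius and bound independent of $a$. The implicit function theorem therefore gives $r>0$ such that projection parallel to this normal defines maps
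\[
\pi_a:B(a,r)\to\bd\Omega,\qquad a\in\bd\Omega,
\]
which fix boundary points and whose derivatives of orders $1$ to $m$ are bounded independently of $a$. Norms on $\bd\Omega$ are measured in these graph coordinates: a function $h$ on $\bd\Omega$ is uniformly bounded in $C^k$ if $\sup_a\|h\circ\pi_a\|_{C^k}<\infty$.

For $t\in\R$ put
\[
dV_t=e^{-t|z|^2}dV,\qquad dS_t=e^{-t|z|^2}|\nabla\rho|^{-1}dS,
\]
where $dV$ is Lebesgue measure and $dS$ is surface measure on $\bd\Omega$. We write $H_p=L^2_{0,p}(\Omega,e^{-t|z|^2})$, with inner product $(\cdot,\cdot)_t$ and norm $\|\cdot\|_t$. The operator $\dbar$ has its maximal domain, $\dbars$ is its adjoint, and $\Box_{p,t}=\dbar\dbars+\dbars\dbar$. Set $\D_p=H_p\cap\Dom(\dbar)\cap\Dom(\dbars)$.

Let $\Lambda$ be the exterior algebra on the $2n$ generators $d\z_1,\dots,d\z_n,\eta_1,\dots,\eta_n$, where the $\eta_j$ are auxiliary symbols. The increasing monomials are an orthonormal basis for the inner product $\la\cdot,\cdot\ra$, which is linear in its first argument. By a \emph{form} we mean a $\Lambda$-valued function. The $(0,p)$-forms are those of degree $p$ that do not involve the $\eta_j$. Let $\iota_j$ be the adjoint of $d\z_j\wedge$, that is, the antiderivation with $\iota_jd\z_k=\delta_{jk}$ and $\iota_j\eta_k=0$. A $(0,p)$-form $f$ satisfies $\sum_j|\iota_jf|^2=p|f|^2$.

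A form $g$ is \emph{tangential} if $\sum_j\rho_j\iota_jg=0$ on $\bd\Omega$. Derivatives act on coefficients, and we abbreviate
\[
|\bar\nabla g|^2=\sum_{j=1}^n\Big|\frac{\p g}{\p\z_j}\Big|^2,
\qquad
\Lv(g)=\sum_{j,k=1}^n\rho_{j\bar k}\la\iota_jg,\iota_kg\ra .
\]

\subsection{Weak $Z(q)$ and the main theorem}
Let $\mu_1\le\dots\le\mu_{n-1}$ be the eigenvalues of the Levi form, the restriction of $(\rho_{j\bar k})$ to the complex tangent space of $\bd\Omega$. The next definition is that of \cite{HaRa15,HaRa}.

\begin{defn}\label{defn:weak}
Let $\rho$ be uniformly $C^m$. The domain $\Omega$ satisfies \emph{weak $Z(q)$} if there is a hermitian matrix function $\Upsilon=(\Upsilon^{\bar kj})$ on $\bd\Omega$, uniformly bounded in $C^{m-1}$, with $\sum_j\Upsilon^{\bar kj}\rho_j=0$ for every $k$ and
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $0\le\Upsilon\le I$;
\item $\mu_1+\dots+\mu_q\ge\Lv_\Upsilon$, where $\Lv_\Upsilon=\sum_{j,k}\Upsilon^{\bar kj}\rho_{j\bar k}$;
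\item $\theta:=\inf_{\bd\Omega}|q-\Tr\Upsilon|>0$.
\end{enumerate}
\end{defn}

A change of defining function multiplies both sides of (ii) by the same positive factor, so we need not normalize $\rho$. If $\bd\Omega$ is connected, then either $q-\Tr\Upsilon\ge\theta$ everywhere or $q-\Tr\Upsilon\le-\theta$ everywhere. We call these the \emph{positive case} and the \emph{negative case}.

\begin{thm}[{cf.\ \cite[Theorem 2.4]{HaRa}}]\label{thm:main}
Let $\Omega\subset\C^n$ be a domain with connected boundary and a uniformly $C^m$ defining function, $m\ge3$. Assume weak $Z(q)$, where $1\le q\le n-1$. There is $T>0$ such that the following hold for all $t\ge T$ in the positive case, and for all $t\le-T$ in the negative case.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\dbar:H_{q-1}\to H_q$ and $\dbar:H_q\to H_{q+1}$ have closed range.
\item $\dbars:H_q\to H_{q-1}$ and $\dbars:H_{q+1}\to H_q$ have closed range.
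\item $\Box_{q,t}$ has closed range.
\item The $\dbar$-Neumann operator $N_{q,t}$ is bounded on $H_q$.
\item $\dbars N_{q,t}:H_q\to H_{q-1}$ and $(\dbar N_{q,t})^*_t:H_{q+1}\to H_q$ are bounded.
\item $\dbar N_{q,t}:H_q\to H_{q+1}$ and $(\dbars N_{q,t})^*_t:H_{q-1}\to H_q$ are bounded.
\item Every $\dbar$-closed $\alpha\in H_q$ equals $\dbar u$ for some $u\in H_{q-1}$. In the positive case, every $\dbar$-closed $\alpha\in H_{q+1}$ equals $\dbar u$ for some $u\in H_q$. In the negative case, such an $\alpha$ has this form if and only if it is orthogonal to $H_{q+1}\cap\ker\dbar\cap\ker\dbars$.
\item $\ker\Box_{q,t}=\{0\}$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rem:vii}
The only difference from the statement in \cite{HaRa} is the last sentence of (vii). There, solvability in degree $q+1$ is asserted in the negative case with no orthogonality condition. Proposition \ref{prop:example} shows that this assertion is false.
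\end{rem}

\begin{rem}
A remark in \cite[Section 2]{HaRa18} adds positive reach of $\bd\Omega$ to the hypotheses of the theorem. We argue directly from Definition \ref{defn:uniform} and do not assume it.
\end{rem}

\section{The basic estimate}\label{sec:basic}

The hypotheses of Theorem \ref{thm:main} are in force in this section and the next. We begin by extending $\Upsilon$ and taking square roots.

\begin{lem}\label{lem:extension}
$\Upsilon$ has an extension to $\C^n$ with finite $C^2$ norm and with values in the convex hull of $\Upsilon(\bd\Omega)$.
\end{lem}

\begin{proof}
Take a smooth partition of unity $\{\chi_i\}$ on $\C^n$ made of the lattice translates of one nonnegative function whose support has diameter less than $r$. If the support of $\chi_i$ meets $\bd\Omega$, choose a point $a$ in the intersection and put $\Upsilon_i=\Upsilon\circ\pi_a$. Otherwise let $\Upsilon_i$ be a constant matrix in $\Upsilon(\bd\Omega)$. The supports have bounded overlap and each $\pi_a$ fixes boundary points, so $\sum_i\chi_i\Upsilon_i$ has the required properties.
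\end{proof}

From now on $\Upsilon$ denotes this extension. By convexity, $0\le\Upsilon\le I$ holds on all of $\C^n$, and so does $q-\Tr\Upsilon\ge\theta$ or $q-\Tr\Upsilon\le-\theta$, according to the case.

\begin{lem}[\cite{Fre68,PhSa68}]\label{lem:root}
Let $M\ge0$ be a $C^2$ hermitian matrix function on $\C^n$ with bounded second derivatives. Then $M^{1/2}$ is Lipschitz.
\end{lem}

\begin{proof}
Let a prime denote a derivative in a real unit direction, and choose $K$ so that $\|M''\|\le 2K$ for all points and directions. Replacing $M$ by $M+\ep I$ and letting $\ep\to0$, we may assume that $M>0$, provided that we bound the derivative of $S=M^{1/2}$ in terms of $K$ alone.

At a given point choose an orthonormal basis with $Se_j=s_je_j$. Fix $j,k$ and put $s=s_j+s_k$. Differentiating $S^2=M$ gives $M'_{jk}=sS'_{jk}$. By Taylor's formula, $M+hM'+Kh^2I\ge0$ for every real $h$. On the span of $e_j$ and $e_k$ we have $M\le s^2I$, so taking $h=\pm s$ shows that the compression of $M'$ to this span has norm at most $(1+K)s$. Hence $|S'_{jk}|\le1+K$.
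\end{proof}

We can now construct the comparison form.

\begin{lem}\label{lem:Theta}
There is a tangential Lipschitz form $\Theta$ on $\C^n$ such that, for all $j$ and $k$,
\begin{equation}\label{eq:Theta}
|\Theta|=1,\qquad
\la\iota_j\Theta,\iota_k\Theta\ra=\Upsilon^{\bar kj},\qquad
\Big\la\frac{\p\Theta}{\p\z_j},\Theta\Big\ra=0\ \text{ a.e.}
\end{equation}
\end{lem}

\begin{proof}
Regard $\Upsilon^{\bar kj}$ as the entry in row $k$ and column $j$. Let $A=\Upsilon^{1/2}$ and $B=(I-\Upsilon)^{1/2}$, and set
\[
\Theta=\omega_1\wedge\dots\wedge\omega_n,
\qquad
\omega_\ell=\sum_{j=1}^n\big(A_{\ell j}\,d\z_j+B_{\ell j}\,\eta_j\big).
\]
The matrices $A$ and $B$ are bounded, and Lipschitz by Lemma \ref{lem:root}, so $\Theta$ is Lipschitz. They are hermitian and $A^2+B^2=I$, so the $\omega_\ell$ are orthonormal and $|\Theta|=1$.

Let $\Theta_\ell$ be the product with $\omega_\ell$ omitted. The $\Theta_\ell$ are orthonormal and $\iota_j\Theta=\sum_\ell(-1)^{\ell-1}A_{\ell j}\Theta_\ell$. Therefore
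\[
\la\iota_j\Theta,\iota_k\Theta\ra=\sum_\ell \overline{A_{\ell k}}A_{\ell j}=\Upsilon^{\bar kj}.
\]
In particular $|\sum_j\rho_j\iota_j\Theta|^2=\sum_{j,k}\Upsilon^{\bar kj}\rho_j\overline{\rho_k}=0$ on $\bd\Omega$, so $\Theta$ is tangential.

Finally, wherever $A$ and $B$ are differentiable, every real directional derivative satisfies
\[
\la\Theta',\Theta\ra=\sum_\ell\la\omega_\ell',\omega_\ell\ra=\Tr(A'A+B'B)=\tfrac12\Tr\big((A^2+B^2)'\big)=0.\qedhere
\]
\end{proof}

For a compactly supported Lipschitz form $g$ on $\C^n$, define
\begin{equation}\label{eq:E}
E_t(g)=\int_\Omega\Big(|\bar\nabla g|^2+t\sum_{j=1}^n|\iota_jg|^2\Big)dV_t+\int_{\bd\Omega}\Lv(g)\,dS_t .
\end{equation}
The one result that we quote from the theory of $\dbar$ is the Morrey-Kohn-H\"ormander identity, with its accompanying density lemma. It holds on any domain with $C^2$ boundary, bounded or not, and involves no condition on the Levi form.

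\begin{prop}[{\cite[Propositions 2.1.1 and 2.1.2]{Hor65}}]\label{prop:MKH}
Let $t\in\R$ and $1\le p\le n$. The restrictions to $\Omega$ of the compactly supported tangential $(0,p)$-forms of class $C^1$ lie in $\D_p$ and are dense there for the norm $\|f\|_t+\|\dbar f\|_t+\|\dbars f\|_t$. Each of them satisfies
\[
\|\dbar f\|_t^2+\|\dbars f\|_t^2=E_t(f).
\]
\end{prop}

Textbook accounts such as \cite[Section 4.3]{ChSh01} take $\Omega$ bounded. Multiplication by cutoffs $\chi(z/R)$, $R\to\infty$, reduces the density statement to forms of bounded support, and for these only a bounded part of $\Omega$ is involved.

\begin{lem}\label{lem:positive}
If $g$ is a compactly supported tangential Lipschitz form, then $E_t(g)\ge0$ for every $t\in\R$.
\end{lem}

\begin{proof}
Write $g=\sum_{p,K}g_{p,K}\wedge\eta_K$, where $\eta_K$ runs over the increasing monomials in the $\eta_j$ and $g_{p,K}$ is a $(0,p)$-form. Each $g_{p,K}$ is tangential, and $E_t(g)=\sum_{p,K}E_t(g_{p,K})$. If $g$ is $C^1$, the terms with $p\ge1$ are nonnegative by Proposition \ref{prop:MKH}, and those with $p=0$ are nonnegative by \eqref{eq:E}.

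For Lipschitz $g$ we approximate. Choose $C^1$ functions $\nu_j$ on $\C^n$ that equal $\rho_j/(\sum_k|\rho_k|^2)^{1/2}$ on $\bd\Omega$, and put $\iota=\sum_j\nu_j\iota_j$ and $P=\iota\iota^*$. We have $\iota^2=0$, and $\iota\iota^*+\iota^*\iota=I$ on $\bd\Omega$. If $g_\ep$ are mollifications of $g$, then the forms $Pg_\ep$ are tangential and $C^1$, and they tend to $Pg$ in the Sobolev space $W^{1,2}(\Omega)$. The remainder $g-Pg$ vanishes on $\bd\Omega$, so it is a $W^{1,2}$ limit of smooth forms with compact support in $\Omega$. All the supports can be kept in one ball, and on such forms $E_t$ is continuous in $W^{1,2}$ by the trace theorem.
\end{proof}

The boundary terms are handled by the same linear algebra as in \cite[Section 2]{HaRa15}.

\begin{lem}\label{lem:Levi}
Let $p=q$, or let $p=q+1$ in the positive case. Every tangential $(0,p)$-form $f$ satisfies $\Lv(f)\ge\Lv_\Upsilon|f|^2$ on $\bd\Omega$.
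\end{lem}

\begin{proof}
At a given boundary point, choose unitary coordinates in which $\rho_j=0$ and $\rho_{j\bar k}=\mu_j\delta_{jk}$ for $j,k<n$. Then $f_J=0$ whenever $n\in J$, and
\[
\Lv(f)=\sum_{J\not\ni n}\Big(\sum_{j\in J}\mu_j\Big)|f_J|^2 .
\]
By Definition \ref{defn:weak}(ii), it suffices that each inner sum be at least $\mu_1+\dots+\mu_q$. This is clear for $p=q$, and for $p=q+1$ it follows once we know that $\mu_q\ge0$. The numbers $y_j=\Upsilon^{\bar jj}$ lie in $[0,1]$, and the last row and column of $\Upsilon$ vanish. Hence
\[
0\le\mu_1+\dots+\mu_q-\Lv_\Upsilon=\sum_{j\le q}(1-y_j)\mu_j-\sum_{q<j<n}y_j\mu_j\le\mu_q\,(q-\Tr\Upsilon),
\]
which gives $\mu_q\ge0$ in the positive case.
\end{proof}

\begin{prop}[Basic estimate]\label{prop:basic}
Let $p$ be as in Lemma \ref{lem:Levi}, and let $C$ be the essential supremum of $|\bar\nabla\Theta|^2$. Take $t>0$ in the positive case and $t<0$ in the negative case. Then
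\[
\|\dbar f\|_t^2+\|\dbars f\|_t^2\ge(\theta|t|-C)\|f\|_t^2\qquad\text{for all }f\in\D_p .
\]
\end{prop}

\begin{proof}
By density we may assume that $f=\sum_Jf_J\,d\z_J$ is $C^1$, tangential and compactly supported. For a scalar $C^1$ function $u$, the identities \eqref{eq:Theta} give, almost everywhere in $\Omega$,
\[
|\bar\nabla(u\Theta)|^2=|\bar\nabla u|^2+|\bar\nabla\Theta|^2|u|^2,
\qquad
\sum_j|\iota_j(u\Theta)|^2=(\Tr\Upsilon)|u|^2,
\]
and $\Lv(u\Theta)=\Lv_\Upsilon|u|^2$ on $\bd\Omega$. Take $u=f_J$, sum over $J$, and compare with \eqref{eq:E} for $f$. The derivatives of $f$ cancel, leaving
\begin{multline*}
E_t(f)-\sum_JE_t(f_J\Theta)
=\int_\Omega\big(t(p-\Tr\Upsilon)-|\bar\nabla\Theta|^2\big)|f|^2\,dV_t\\
+\int_{\bd\Omega}\big(\Lv(f)-\Lv_\Upsilon|f|^2\big)\,dS_t .
\end{multline*}
The left side is at most $\|\dbar f\|_t^2+\|\dbars f\|_t^2$, by Proposition \ref{prop:MKH} and Lemma \ref{lem:positive}. On the right side, $t(p-\Tr\Upsilon)\ge\theta|t|$, and the boundary integral is nonnegative by Lemma \ref{lem:Levi}.
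\end{proof}

\section{Closed range in weighted spaces}\label{sec:closed}

What remains is the usual Hilbert space argument, which we give in full.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $T=(C+1)/\theta$, take $t$ as in the theorem, and let $p$ be as in Lemma \ref{lem:Levi}. The form $Q(f,g)=(\dbar f,\dbar g)_t+(\dbars f,\dbars g)_t$ satisfies $Q(f,f)\ge\|f\|_t^2$ on $\D_p$ by Proposition \ref{prop:basic}, so it makes $\D_p$ a Hilbert space. The Riesz representation theorem provides a linear map $N:H_p\to\D_p$ with
\begin{equation}\label{eq:N}
Q(N\alpha,g)=(\alpha,g)_t\quad(g\in\D_p),
\qquad
\|N\alpha\|_t^2\le Q(N\alpha,N\alpha)\le\|\alpha\|_t^2 .
\end{equation}

Let $\Pi$ be the orthogonal projection of $H_p$ onto $\ker\dbar$. Since $\dbar^2=0$, the range of $I-\Pi$ lies in $\ker\dbars$. For $g\in\Dom(\dbars)$ we may therefore test \eqref{eq:N} with $\Pi g$, obtaining $(\dbars N\alpha,\dbars g)_t=(\Pi\alpha,g)_t$. For $g\in\Dom(\dbar)$ we may test it with $g-\Pi g$, obtaining $(\dbar N\alpha,\dbar g)_t=(\alpha-\Pi\alpha,g)_t$. By the definition of the adjoint, $N\alpha\in\Dom(\Box_{p,t})$ and
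\begin{equation}\label{eq:Hodge}
\dbar\dbars N\alpha=\Pi\alpha,\qquad\dbars\dbar N\alpha=\alpha-\Pi\alpha .
\end{equation}

Take $p=q$. By \eqref{eq:Hodge}, $\Box_{q,t}$ is surjective, and it is injective because $(\Box_{q,t}f,f)_t=Q(f,f)$. Thus $N=N_{q,t}$ is its inverse, and (iii) and (viii) hold. By \eqref{eq:N}, the operators $N$, $\dbar N$ and $\dbars N$ have norm at most one, and so do their adjoints. This proves (iv), (v) and (vi).

By \eqref{eq:Hodge}, the ranges of $\dbar$ and $\dbars$ in $H_q$ are the closed subspaces $\ker\dbar$ and $(\ker\dbar)^\perp$. A closed, densely defined operator has closed range exactly when its adjoint does, so (i) and (ii) follow.

For (vii), if $\alpha\in H_p$ is $\dbar$-closed, then $u=\dbars N\alpha$ solves $\dbar u=\alpha$. This applies to $p=q$, and also to $p=q+1$ in the positive case. In the negative case the range of $\dbar$ in $H_{q+1}$ is closed by (i), and its orthogonal complement in $\ker\dbar$ is $\ker\dbar\cap\ker\dbars$.
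\end{proof}

\section{An example}\label{sec:example}

We conclude by showing that the orthogonality condition in Theorem \ref{thm:main}(vii) cannot be omitted. The obstruction is a hole that is not a Runge domain.

\begin{prop}\label{prop:example}
There is a domain $\Omega\subset\C^3$ with smooth, compact, connected boundary that satisfies weak $Z(1)$ with $\Tr\Upsilon=2$, and a $\dbar$-closed $(0,2)$-form $\alpha$ that belongs to $H_2$ for every $t$, such that $\dbar u=\alpha$ has no locally integrable solution on $\Omega$.
\end{prop}

\begin{proof}
Let
\[
D=\{z\in\C^3: z_1\ne0,\ |z_1|^2+|z_1|^{-2}+|z_2|^2+|z_3|^2<3\},
\qquad\Omega=\C^3\setminus\overline D .
\]
The coordinates $(\arg z_1,\,|z_1|-|z_1|^{-1},\,z_2,\,z_3)$ identify $\{z_1\neq0\}$ with $S^1\times\R^5$, and $D$ with the product of $S^1$ and the unit ball. Hence $\Omega$ is connected, and $\bd\Omega\cong S^1\times S^4$ is smooth, compact and connected. Compactness makes the uniformity requirements automatic.

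The function defining $D$ is strictly plurisubharmonic, so the Levi eigenvalues of $\Omega$ satisfy $\mu_1\le\mu_2<0$. Let $\Upsilon$ be the orthogonal projection onto the complex tangent space. Then $\Tr\Upsilon=2$ and $\Lv_\Upsilon=\mu_1+\mu_2<\mu_1$, so weak $Z(1)$ holds and we are in the negative case.

Choose $\chi\in C_0^\infty(\C)$ equal to $1$ on the unit disc and supported in $\{|z_1|<1+\ep\}$. Choose $\psi\in C_0^\infty(\C^2)$ with integral $1$ and support in the ball of radius $\ep$. Set
\[
\alpha=\chi(z_1)\psi(z_2,z_3)\,d\z_2\wedge d\z_3 .
\]
For small $\ep$, the support of $\dbar\alpha$ lies in $D$. Thus $\alpha$ is $\dbar$-closed on $\Omega$, and it is bounded with bounded support.

Let $\kappa\in C_0^\infty(\{z_1\ne0\})$ equal $1$ near $\overline D$, and put $h=\kappa z_1^{-1}dz_1\wedge dz_2\wedge dz_3$. Then $\dbar h$ is a smooth $\dbar$-closed form with compact support in $\Omega$. If $\alpha=\dbar u$ on $\Omega$, it would follow that $\int\alpha\wedge\dbar h=0$. But Stokes' theorem on $\C^3$ and the Cauchy-Pompeiu formula give, with a constant $c\ne0$,
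\[
\int_{\C^3}\alpha\wedge\dbar h=-\int_{\C^3}\dbar\alpha\wedge h
=c\int_\C\frac1{z_1}\frac{\p\chi}{\p\z_1}\,dV=-\pi c\,\chi(0)\ne0 .\qedhere
\]
\end{proof}

\end{document}
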